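\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Zastava of a quiver and the compactified Coulomb branch:
a proof by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quiver $Q$ and a dimension vector $\alpha$ give rise to two generalizations
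of Zastava: the local projective space $Z^\alpha_{\kappa(Q)}$ of Mirkovi\'c, and
the compactified Coulomb branch $\bM^\alpha_Q$ of Braverman, Finkelberg and
Nakajima. Dong proved that $\bM^\alpha_Q\cong Z^\alpha_{\kappa(Q)}$. We give a
short proof of this theorem, for every quiver. The two homogeneous coordinate
rings embed into one polynomial ring, and they are equal because one contains
the other and they have the same leading terms. The proof uses neither the
equations of the Segre embedding nor the flatness of either space. Flatness is
obtained as a corollary.
\end{abstract}

\section{Introduction}

\subsection{Zastava spaces and the loop Grassmannian}
The compactified Zastava spaces of a simply connected semisimple group
(cf.\ \cite{FM}) are projective families over spaces of colored divisors on a
curve. The loop Grassmannian of the group can be rebuilt from their fibers by
taking limits. So one way to attach a loop Grassmannian to a quiver is to
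define its Zastava first.

Let $Q$ be a finite quiver with vertex set $I$ and $h_{ij}$ arrows from $i$ to
$j$. Loops and multiple arrows are allowed. Fix
$\alpha=(n_i)_{i\in I}\in\N[I]$. We consider two constructions, both over the
space $\cH^\alpha$ of $I$-colored effective divisors of degree $\alpha$ on
$C=\mathbb{A}^1$.\footnote{We work over $\C$, as in \cite{BFN1}. The maps that
we use are defined on rational homology, so any field of characteristic zero
can serve as the field of coefficients.}

\subsection{Compactified Coulomb branch}
In \cite[\S3(ii), Remark 3.7]{BFN2}, the gauge theory of $(Q,\alpha)$ with no
framing produces a commutative convolution algebra with a filtration
$F_0\subset F_1\subset\cdots$. The space $\bM^\alpha_Q$ is the Proj of its Rees
algebra.

\subsection{Local projective spaces}
Mirkovi\'c's construction \cite{MYZ} starts from a symmetric integer matrix
$\kappa$. Over the divisors with distinct points it gives a family of products
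of $\PP^1$'s inside a projective bundle, and $Z^\alpha_\kappa$ is the closure
of this family. The matrix $\kappa(Q)$ of the quiver is
\[
\kappa_{ii}=1-h_{ii},\qquad \kappa_{ij}=-h_{ij}-h_{ji}\quad(i\ne j).
\]

\subsection{Identification of the two constructions}
The main theorem of \cite{Dong} is a canonical isomorphism
$\bM^\alpha_Q\cong Z^\alpha_{\kappa(Q)}$. We reprove it as Theorem~\ref{main}.
Let $K$ be the field of rational functions in the points $a_p$ of the divisor,
and take one more variable $y_p$ for each point. Both spaces are described
inside the polynomial ring $K[y]$ as follows (the notation is introduced in
Sections~\ref{sec:local} and~\ref{sec:coulomb}).

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\bM^\alpha$ & $Z^\alpha$\\ \hline
degree one & classes $f\cap[\cR_S]$ & sections $f\ell_S$\\ \hline
map to $K[y]$ & localization $\Phi$ & pullback to $\prod\PP^1$\\ \hline
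image in degree one & $B$ & $B$\\ \hline
image in degree $m$ & $\Phi(F_m)$ & $B^m$\\ \hline
\end{tabular}
\end{center}

The proof rests on two identities for $r,s\in\N$:
\begin{align}
\max(r-s,0)&=r-\min(r,s),\label{id1}\\
\min(r,s)&=\#\{k\ge1: k\le r\text{ and }k\le s\}.\label{id2}
\end{align}
The first turns the Euler classes on the Coulomb side into the discriminants
and resultants that define $Z^\alpha$. This matches the two sides in degree
one. The second shows that each leading term occurring in $\Phi(F_m)$ already
occurs in $B^m$. This gives $\Phi(F_m)=B^m$.

\subsection{Background and earlier work}
The only earlier proof for all quivers that we know is Dong's, and the recent
papers \cite{MW2,Shao} refer to it for the result. It first shows that the Rees
algebra is generated in degree one, using the product on the associated graded
algebra from \cite[\S6]{BFN1}. It then pulls both spaces back to ordered
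divisors, matches local bases, and finds the equations of the Segre embedding
(in an appendix by Mirkovi\'c). These are compared with the relations of the
Coulomb branch in three cases: no arrows, loops, and arrows between different
vertices. Finally, flatness of the Coulomb branch extends the isomorphism
across the diagonals.

Here no relations are computed, there are no cases, and nothing has to be
extended. Generation in degree one is proved along the way. Apart from its
definition, the only result on the convolution product that we quote is the
abelianization homomorphism (Theorem~\ref{abel}). This holds for every gauge
theory and is an input in \cite{Dong} as well.

Several ingredients are due to others. The identification in degree one is
Dong's, up to signs. For Dynkin quivers and an elliptic curve, Finkelberg,
Matviichuk and Polishchuk \cite{FMP} had earlier sketched a description of the
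Coulomb branch as a local space. For minuscule coweights,
Lemma~\ref{localization} is \cite[Proposition 6.6]{BFN1}, and the classes
involved are the fundamental monopole operators of \cite{MW1}. The variables
$y_p$ are a rescaling of the Zastava coordinates in \cite[\S3]{BFN2}. Writing
a coweight as a sum of simpler ones and inducting on orbits is the method of
\cite[Proposition 6.8]{BFN1}, \cite{Weekes} and \cite{Dong}. We carry it out as
the usual subduction for subalgebra bases \cite{RS}. What is added here is the
observation that, in the variables $y_p$, one localization formula gives both
the comparison of the two spaces and the generation statement.

\section{Mirkovi\'c's local projective space}\label{sec:local}

\subsection{The space $Z^\alpha_\kappa$}
We recall the definition, following \cite{MYZ} and \cite[\S2]{Dong}. Let
$\cH=\bigsqcup_\beta\cH^\beta$ be the space of $I$-colored effective divisors
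on $C$. Let $\Delta_{ii}\subset\cH$ be the divisor of the discriminant of color
$i$, and let $\Delta_{ij}$ be the divisor of the resultant of colors $i\neq j$.
The complement $\cH_{reg}$ of all of them consists of the \emph{regular}
divisors. Order $I$ and put
\[
L=\cO_{\cH}\Big(-\sum_{i\le j}\kappa_{ij}\Delta_{ij}\Big).
\]
This is a sheaf of rational functions. Multiplication of functions gives its
\emph{locality} isomorphisms $L_D\otimes L_{D'}\cong L_{D+D'}$ for $D,D'$ with
disjoint supports in $C$.

Let $Gr(\cT^\alpha)$ be the scheme of pairs $D'\subset D$ with
$D\in\cH^\alpha$, and let $pr_1,pr_2$ send such a pair to $D'$ and $D$. Define
the vector bundles $\cI^\alpha=pr_{2*}pr_1^*L$ and $V^\alpha=(\cI^\alpha)^*$ on
$\cH^\alpha$, so that $\PP(V^\alpha)=\Proj\Sym\cI^\alpha$. For regular $D$,
locality gives
\begin{equation}\label{locality}
\cI_D=\bigoplus_{D'\subset D}L_{D'}\cong
\bigotimes_{c\in D}(L_\emptyset\oplus L_c)=\bigotimes_{c\in D}\cI_c,
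\end{equation}
and hence a Segre embedding
$\prod_{c\in D}\PP(V_c)\hookrightarrow\PP(V_D)$. These embeddings form a smooth
family over $\cH^\alpha_{reg}$. The \emph{local projective space}
$Z^\alpha_\kappa$ is its closure in $\PP(V^\alpha)$.

From now on $\kappa=\kappa(Q)$, and we write $Z^\alpha$ for $Z^\alpha_\kappa$.

\subsection{Coordinates}
Let $\Omega=\bigsqcup_i\Omega_i$, where $\Omega_i=\{(i,1),\dots,(i,n_i)\}$, and
let $W$ be the product of the symmetric groups of the $\Omega_i$. Put
\[
P=\C[a_p:p\in\Omega],\qquad \Lambda=P^W,\qquad K=\operatorname{Frac}P,\qquad
K[y]=K[y_p:p\in\Omega].
\]
Thus $\cH^\alpha=\Spec\Lambda$. The group $W$ acts on $K[y]$ by permuting the
$a_p$ and the $y_p$ simultaneously.

For $\chi\in\N^\Omega$, write $y^\chi=\prod_p y_p^{\chi_p}$ and let
$W_\chi\subset W$ be the stabilizer of $\chi$. Call $\chi$ \emph{dominant} if
$\chi_{(i,1)}\ge\dots\ge\chi_{(i,n_i)}$ for all $i$. Let $X_m$ be the finite
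set of dominant elements of $\{0,\dots,m\}^\Omega$. We identify a subset
$S\subset\Omega$ with its indicator vector. Then $X_1$ contains exactly one
subset of each size $\beta=(|S\cap\Omega_i|)_{i\in I}\le\alpha$.

For distinct $p\in\Omega_i$ and $q\in\Omega_j$, and for $\chi\in\N^\Omega$,
define
\begin{equation}\label{ell}
\zeta_{pq}=\frac{(a_q-a_p)^{h_{ij}}}{(a_p-a_q)^{\delta_{ij}}},\qquad
\ell_\chi=\prod_{p\ne q}\zeta_{pq}^{-\min(\chi_p,\chi_q)}.
\end{equation}
Here and below $\prod_{p\neq q}$ runs over ordered pairs. We have
$w(\ell_\chi)=\ell_{w\chi}$ for $w\in W$. So for $f\in P^{W_\chi}$ we can form
the orbit sum
\[
\sigma_\chi(f)=\sum_{w\in W/W_\chi}w(f\ell_\chi y^\chi)\in K[y].
\]
Define the $\Lambda$-module
\[
B=\bigoplus_{S\in X_1}\sigma_S(P^{W_S})\subset K[y].
\]
Let $B^m$ be the span of the products of $m$ elements of $B$, with
$B^0=\Lambda$.

\subsection{The homogeneous coordinate ring of $Z^\alpha$}

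\begin{lemma}\label{localring}
We have $\Gamma(\cH^\alpha,\cI^\alpha)=\bigoplus_{S\in X_1}P^{W_S}\ell_S$. The
isomorphism $f\ell_S\mapsto\sigma_S(f)$ of this module with $B$ identifies
$Z^\alpha\subset\PP(V^\alpha)$ with
$\Proj\bigoplus_{m\ge0}B^mt^m\subset\Proj\Sym_\Lambda B$.
\end{lemma}

\begin{proof}
Let $S\in X_1$ have size $\beta$. A monic polynomial together with a monic
divisor is the same as a pair of monic polynomials. So the component of
$Gr(\cT^\alpha)$ on which $\deg D'=\beta$ is
$\cH^\beta\times\cH^{\alpha-\beta}=\Spec P^{W_S}$, with
$D'=\sum_{p\in S}a_p$. By \eqref{ell},
\[
\ell_S=\pm\prod_i\ \prod_{\substack{p,q\in S\cap\Omega_i\\ p\ne q}}
(a_p-a_q)^{\kappa_{ii}}\cdot
\prod_{i<j}\ \prod_{\substack{p\in S\cap\Omega_i\\ q\in S\cap\Omega_j}}
(a_p-a_q)^{\kappa_{ij}}.
\]
This function on $\cH^\beta$ has divisor $\sum_{i\le j}\kappa_{ij}\Delta_{ij}$,
so it generates $L$ there. The first claim follows.

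Let $U\subset\Spec P$ be the open set where the $a_p$ are distinct. It is a
finite \'etale cover of $\cH^\alpha_{reg}$. Over $U$, the scheme
$Gr(\cT^\alpha)$ is a disjoint union of copies of $U$, one for each subset
$S'\subset\Omega$. On each copy the function $1$ trivializes $pr_1^*L$. The
section $f\ell_S$ equals $w(f\ell_S)$ on the copy $wS$, and is zero on the
copies indexed by subsets of other sizes.

Take the sections $1$ of $L_\emptyset$ and $L_{a_p}$ as homogeneous coordinates
$v_p$ and $y_p$ on $\PP(V_{a_p})=\PP^1$. Since locality is multiplication,
\eqref{locality} sends the function $1$ on the copy $S'$ to
$\prod_{p\in S'}y_p\prod_{p\notin S'}v_p$. Therefore, on the chart where all
$v_p=1$, the Segre map $U\times(\PP^1)^\Omega\to\PP(V^\alpha)$ pulls $f\ell_S$
back to $\sigma_S(f)$.

The scheme $Z^\alpha$ is reduced, and the image of this chart is dense in it.
Hence a homogeneous element of $\Sym_\Lambda B$ vanishes on $Z^\alpha$ exactly
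when its value in $K[y]$ is zero. In other words, the ideal of $Z^\alpha$ is
the kernel of the surjection $\Sym_\Lambda B\to\bigoplus_m B^mt^m$.
\end{proof}

\section{Coulomb branch}\label{sec:coulomb}

\subsection{The space $\bM^\alpha_Q$}
Let $G=\prod_iGL_{n_i}$ act on
$N=\bigoplus_{i,j}\Hom(\C^{n_i},\C^{n_j})^{\oplus h_{ij}}$, and let $T$ be the
diagonal torus. We identify the $a_p$ with its standard characters. Then
$H_T^*(pt)=P$, $H_G^*(pt)=\Lambda$ and $X_*(T)=\mathbb{Z}^\Omega$.

Let $\cO=\C[[z]]$, $\mathcal K=\C((z))$ and $\cG=G_{\mathcal K}/G_\cO$. For
dominant $\lambda$, let $\cG_\lambda$ be the $G_\cO$-orbit of $z^\lambda$. Its
$T$-fixed points are the $z^{w\lambda}$ with $w\in W$. The variety of triples is
\[
\cR=\{[g,n]\in G_{\mathcal K}\times_{G_\cO}N_\cO: gn\in N_\cO\}
\longrightarrow\cG.
\]
Write $\cR_Y$ for the preimage of $Y\subset\cG$, and $\cR_\lambda$ for the
preimage of $\cG_\lambda$. The equivariant Borel--Moore homology
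$H_*^{G_\cO}(\cR)$ is a commutative $\Lambda$-algebra under convolution
\cite{BFN1}.

The set $\cG^+_{\le m}=\bigcup_{\lambda\in X_m}\cG_\lambda$ is closed. The
groups $F_m=H_*^{G_\cO}(\cR_{\cG^+_{\le m}})$ filter a subalgebra of
$H_*^{G_\cO}(\cR)$, so that $F_0=\Lambda$ and $F_mF_{m'}\subset F_{m+m'}$. The
\emph{compactified Coulomb branch} is
\[
\bM^\alpha_Q=\Proj\bigoplus_{m\ge0}F_mt^m
\]
(\cite[Remark 3.7]{BFN2}, with the diagonal grading of \cite[\S3.3]{Dong}).

If $Y$ is a finite union of orbits, the homology of $\cR_Y$ is defined through
finite-dimensional approximations \cite[\S2]{BFN1}. So the exact sequence of a
closed subset and the localization theorem apply to it. The space
$\cR_\lambda$ is a vector bundle over the smooth variety $\cG_\lambda$, and
Poincar\'e duality gives
\begin{equation}\label{stratum}
H_*^{G_\cO}(\cR_\lambda)=P^{W_\lambda}\cap[\cR_\lambda].
\end{equation}
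Here $f\in P^{W_\lambda}=H^*_{G_\cO}(\cG_\lambda)$ is the class whose
restriction to $z^{w\lambda}$ is $w(f)$.

\subsection{Localization}
Let $r^\chi\in H_*^{T_\cO}(\cR)$ be the fundamental class of the fiber of $\cR$
over $z^\chi$. By the localization theorem, these classes form a basis of
$K\otimes_PH_*^{T_\cO}(\cR)$. For $x\in H_*^{G_\cO}(\cR)$, write
$\sum_\chi x_\chi r^\chi$ for the image of $x$ in this space.

\begin{theorem}[{\cite[Theorem 4.1, Lemma 5.17, Remark 5.23]{BFN1}}]
\label{abel}
The map
\[
\Phi:H_*^{G_\cO}(\cR)\to K[u_p^{\pm1}:p\in\Omega],\qquad
\Phi(x)=\sum_\chi x_\chi\,u^\chi\prod_\xi\xi^{\max(-\xi(\chi),0)},
\]
is a homomorphism of $\Lambda$-algebras. The product is over the nonzero
weights $\xi$ of $N$, with multiplicity.
\end{theorem}

We identify $K[u]$ with $K[y]$ by the substitution
\begin{equation}\label{subst}
y_p=u_p\prod_{q:\,q\ne p}\zeta_{pq}.
\end{equation}

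\begin{lemma}\label{localization}
Let $Y\subset\cG^+_{\le m}$ be a closed union of orbits, and let $\cG_\lambda$
be open in $Y$. Suppose that $x\in H_*^{G_\cO}(\cR_Y)$ restricts to
$f\cap[\cR_\lambda]$ on $\cR_\lambda$. Then $\Phi(x)-\sigma_\lambda(f)$ is a
$K$-linear combination of monomials $y^\chi$ with
$z^\chi\in Y\setminus\cG_\lambda$.
\end{lemma}

\begin{proof}
By the localization theorem for $\cR_Y$, only those $\chi$ with $z^\chi\in Y$
occur in $\sum x_\chi r^\chi$. It remains to compute the term of $\Phi(x)$ at
$\chi=w\lambda$. Restrict to the open set $\cR_\lambda$, and then to its fiber
over $z^\chi$. The self-intersection formula gives $w(f)=x_\chi Eu_\chi$, where
$Eu_\chi$ is the product of the weights of
$T_{z^\chi}\cG_\lambda=\mathfrak g_\cO/(\mathfrak g_\cO\cap
\operatorname{Ad}_{z^\chi}\mathfrak g_\cO)$.

The root $a_p-a_q$ occurs $\max(\chi_p-\chi_q,0)$ times in this tangent space.
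Each arrow $i\to j$ gives weights $\xi=a_q-a_p$ of $N$, with $p\in\Omega_i$ and
$q\in\Omega_j$, and these enter $\Phi$ with the same exponent
$\max(\chi_p-\chi_q,0)$. So the term of $\Phi(x)$ at $\chi$ is
\[
w(f)\,u^\chi\prod_{p\ne q}\zeta_{pq}^{\max(\chi_p-\chi_q,0)}
=w(f)\,\ell_\chi\,y^\chi=w(f\ell_\lambda y^\lambda),
\]
where the first equality follows from \eqref{id1}, \eqref{ell} and
\eqref{subst}.
\end{proof}

\section{Identification of $\bM^\alpha$ and $Z^\alpha$}

\begin{theorem}\label{main}
For every quiver $Q$ and every $\alpha$, the map $\Phi$ induces an isomorphism
of graded $\Lambda$-algebras
\[
\bigoplus_{m\ge0}F_mt^m\ \xrightarrow{\ \sim\ }\ \bigoplus_{m\ge0}B^mt^m.
\]
Hence $\bM^\alpha_Q$ is canonically isomorphic to $Z^\alpha_{\kappa(Q)}$ over
$\cH^\alpha$.
\end{theorem}

\subsection{Identification of $F_1$ and $\Gamma(\cH^\alpha,\cI^\alpha)$}
The orbits $\cG_S$, $S\in X_1$, are products of Grassmannians, and each of them
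is closed. So $F_1=\bigoplus_{S\in X_1}P^{W_S}\cap[\cR_S]$ by \eqref{stratum}.
Lemma~\ref{localization} with $Y=\cG_S$ gives
\begin{equation}\label{degreeone}
\Phi(f\cap[\cR_S])=\sigma_S(f),\qquad\text{and so}\qquad\Phi(F_1)=B.
\end{equation}
In view of Lemma~\ref{localring}, the isomorphism of Theorem~\ref{main} is thus
the one induced by the map $f\cap[\cR_S]\mapsto f\ell_S$ from $F_1$ to
$\Gamma(\cH^\alpha,\cI^\alpha)$. This map depends only on $Q$ and on the
coordinate of $\mathbb A^1$.

\subsection{Reduction to a comparison of leading terms}
Order $\Omega$ so that $(i,1)<\dots<(i,n_i)$ for each $i$, and let $\prec$ be
the lexicographic order on $\mathbb{Z}^\Omega$. It is a total order compatible
with addition, and positive roots are $\succ0$. Hence, for dominant $\mu,\nu$
and $w\in W$,
\begin{equation}\label{order}
w\mu\preceq\mu,\qquad\text{and}\qquad
\cG_\nu\subset\overline{\cG_\mu}\ \Longrightarrow\ \nu\preceq\mu.
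\end{equation}
The \emph{leading term} of a nonzero element of $K[y]$ is its nonzero term
$cy^\chi$, $c\in K$, with the largest $\chi$.

\begin{lemma}\label{leading}
Let $m\ge1$, and consider the terms
\begin{equation}\label{terms}
f\ell_\lambda y^\lambda,\qquad\lambda\in X_m,\quad 0\ne f\in P^{W_\lambda}.
\end{equation}
a) If $0\neq x\in F_m$, then $\Phi(x)\ne0$ and its leading term is of the form
\eqref{terms}.\\
b) Every term of the form \eqref{terms} is the leading term of an element of
$B^m$.
\end{lemma}

We prove the lemma in Section~\ref{sec:proof}, and deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{main}]
In degree $0$ both sides are $\Lambda$. Let $m\ge1$. By (a), $\Phi$ is
injective on $F_m$. By \eqref{degreeone} and Theorem~\ref{abel}, we have
$B^m=\Phi(F_1^m)\subset\Phi(F_m)$.

Conversely, let $0\ne g\in\Phi(F_m)$. By (a) and (b), some $b\in B^m$ has the
same leading term as $g$. Then $g-b$ lies in $\Phi(F_m)$, and it is either zero
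or has a smaller leading exponent. These exponents belong to the finite set
$X_m$, so repeating the step shows that $g\in B^m$. Thus $\Phi(F_m)=B^m$. Now
take Proj and apply Lemma~\ref{localring}.
\end{proof}

\begin{cor}
Each $B^m$ is a free $\Lambda$-module of rank $(m+1)^{|\Omega|}$. In particular
$Z^\alpha_{\kappa(Q)}$ is flat over $\cH^\alpha$.
\end{cor}

\begin{proof}
Let $m\geq1$ and filter $B^m=\Phi(F_m)$ by leading exponents. By
Lemma~\ref{leading}, the successive quotients are the $P^{W_\lambda}$ with
$\lambda\in X_m$. Each is free over $\Lambda$ of rank $|W\lambda|$, and the
orbits $W\lambda$ partition $\{0,\dots,m\}^\Omega$.
\end{proof}

\subsection{Proof of the comparison lemma (Lemma~\ref{leading})}
\label{sec:proof}

\begin{proof}
a) For $\lambda\in X_m$, let $Y_\lambda$ be the union of the $\cG_\mu$ with
$\mu\in X_m$ and $\mu\preceq\lambda$. By \eqref{order}, these sets form an
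increasing chain of closed subsets. It ends with $\cG^+_{\le m}$, and each step
adds one orbit.

Take the smallest $\lambda$ such that $x$ comes from a class on
$\cR_{Y_\lambda}$. By minimality and the exact sequence
\[
H_*^{G_\cO}(\cR_{Y_\lambda\setminus\cG_\lambda})\to
H_*^{G_\cO}(\cR_{Y_\lambda})\to H_*^{G_\cO}(\cR_\lambda),
\]
this class has a nonzero restriction to $\cR_\lambda$. By \eqref{stratum}, the
restriction is $f\cap[\cR_\lambda]$ with $0\neq f\in P^{W_\lambda}$.
Lemma~\ref{localization} and \eqref{order} now show that
$\Phi(x)=f\ell_\lambda y^\lambda+(\text{lower terms})$.

b) Put $S_k=\{p\in\Omega:\lambda_p\ge k\}$. Since $\lambda\in X_m$, we have
$S_1,\dots,S_m\in X_1$ and $\lambda=S_1+\dots+S_m$. By \eqref{id2}, the number
$\min(\lambda_p,\lambda_q)$ counts those of $S_1,\dots,S_m$ that contain both
$p$ and $q$. Therefore
\begin{equation}\label{product}
\ell_\lambda y^\lambda=\prod_{k=1}^m\ell_{S_k}y^{S_k}.
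\end{equation}

Next we factor $f$. The ring $P^{W_\lambda}$ is generated by the power sums of
the $a_p$ over the blocks $\Omega_i\cap(S_k\setminus S_{k+1})$, $0\le k\le m$.
Such a power sum is the one over $\Omega_i\cap S_k$ minus the one over
$\Omega_i\cap S_{k+1}$. As $S_0=\Omega$ and $S_{m+1}=\emptyset$, it lies in the
ring generated by $P^{W_{S_1}},\dots,P^{W_{S_m}}$. So we can write
$f=\sum_jf_{j1}\cdots f_{jm}$ with $f_{jk}\in P^{W_{S_k}}$. Set
\[
b=\sum_j\sigma_{S_1}(f_{j1})\cdots\sigma_{S_m}(f_{jm})\in B^m.
\]
By \eqref{order}, we have
$\sigma_{S_k}(f_{jk})=f_{jk}\ell_{S_k}y^{S_k}+(\text{lower terms})$. Then
\eqref{product} gives $b=f\ell_\lambda y^\lambda+(\text{lower terms})$.
\end{proof}

\begin{rmk}
Take two vertices, $h$ arrows $1\to2$, and $\alpha=(1,1)$. Then
$y_1=(a_2-a_1)^hu_1$ and $y_2=u_2$. The module $B$ has the basis
\[
b_\emptyset=1,\qquad b_1=y_1,\qquad b_2=y_2,\qquad
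b_{12}=(a_2-a_1)^{-h}y_1y_2=u_1u_2,
\]
and both spaces are the family of quadrics
$b_1b_2=(a_2-a_1)^hb_\emptyset b_{12}$. For $h>0$, the decomposition
$(1,1)=(1,0)+(0,1)$ does not satisfy \eqref{product}. This is why $\lambda$ is
cut at the same height $k$ at all vertices.
\end{rmk}

\end{document}
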